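\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\kmax}{k_{\mathrm{max}}}
\newcommand{\kmin}{k_{\mathrm{min}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supker}{\mathsf{suppker}}
\newcommand{\supp}{\mathsf{supp}}

\begin{document}
\title{A short proof of the Cauchy-Davenport theorem\\ for linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Herdade, Kim and Kopparty that bounds from below the size of the image of $A_1 \times \ldots \times A_n$ under a linear map $L : \F_p^n \to \F_p^m$. The proof deletes one column of $L$, projects along that column, and counts points line by line. It uses no polynomials, and it does not put $L$ into a normal form. For large $p$, the same count gives a stronger bound for maps of smaller rank, which is exact for totally unimodular matrices.
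\end{abstract}

\section{Introduction}

Fix a prime $p$. By the Cauchy-Davenport theorem, nonempty sets $A, B \subseteq \F_p$ with $|A|+|B|-1 \leq p$ have at least $|A|+|B|-1$ distinct sums $a+b$. Herdade, Kim and Kopparty~\cite{HKK} asked what happens when addition is replaced by an arbitrary linear map $L : \F_p^n \to \F_p^m$. That is, how small can
$$L(A_1, \ldots, A_n) = \{ L(a) \mid a \in A_1 \times \ldots \times A_n \}$$
be, once the sizes of the sets $A_i \subseteq \F_p$ are prescribed?

Their lower bound is stated in full as Theorem~\ref{thm:main}. Here is a representative case, in which they also showed that it cannot be improved.

\begin{theorem}[\cite{HKK}]
Suppose the kernel of $L : \F_p^n \to \F_p^{n-1}$ is spanned by a vector with exactly $s \geq 1$ nonzero coordinates. If $A_1, \ldots, A_n \subseteq \F_p$ each have $k \geq 1$ elements and $p \geq 2k-1$, then
$$|L(A_1, \ldots, A_n)| \geq \left(k^s - (k-1)^s\right) \cdot k^{n-s}.$$
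\end{theorem}

We know of two earlier proofs.
\begin{itemize}
\item The original one~\cite{HKK} uses row and column operations to reduce to the map $(x_1+x_n, \ldots, x_{n-1}+x_n)$. It treats this map by interpolation, the Combinatorial Nullstellensatz~\cite{Alon}, and an ordering of a specially chosen set of monomials.

\item Kim and Potukuchi~\cite{KP} found a simpler, combinatorial proof. They keep the reduction to this normal form. They then cut the grid into slices $x_1+x_n = a$, apply induction to each slice with a new set $T_a$ in place of $A_n$, and add up the resulting bounds using the Cauchy-Davenport theorem. The coordinates outside the support of the kernel are restored in a separate step.
\end{itemize}
The proof in this paper is a single recursion, applied to $L$ as given. The normal form, the slices and the separate last step are all unnecessary.

\subsection{Proof Outline}

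If $v_1, \ldots, v_n$ are the columns of $L$, then $L(A_1, \ldots, A_n)$ is the sumset $A_1v_1 + \ldots + A_nv_n$. Leave out one summand $A_jv_j$ and call the remaining sum $X$. When $A_jv_j$ is added back, every line in direction $v_j$ that meets $X$ gains at least $|A_j|-1$ points, by the Cauchy-Davenport theorem. So we need two numbers: the size of $X$, and the size of its projection along $v_j$. The first is known exactly, because the remaining columns are independent. The second is the same problem with one column fewer.

For example, take $L(x,y,z) = (x+y, x+z)$ and three sets of size $k$, with $p \geq 2k-1$. The set $X = \{(x+y, x) \mid x \in A_1, y \in A_2\}$ has $k^2$ points. It meets $|A_1+A_2| \geq 2k-1$ vertical lines, each in at most $k$ points. Hence the image has at least $k^2 + (k-1)(2k-1) = k^3 - (k-1)^3$ points.

The idea of reducing the theorem to the Cauchy-Davenport theorem by induction is due to Kim and Potukuchi. For the normal form, their induction and ours unwind to the same kind of one-dimensional sumsets, visited in opposite orders. The simplification comes from recursing on one projection instead of on many slices. A projection needs no coordinates and leaves the sets $A_i$ unchanged. It also makes sense when the kernel has higher dimension, where~\cite{KP} report being unable to improve the bound.

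Counting a sumset line by line is a standard device (see, e.g., \cite{GS}), and our recursion is the deletion-contraction of matroid theory. Liber~\cite[Lemma 3.1]{Liber} uses this recursion to compare subset sums of real vectors with independent sets. That is the real analogue, for $A_i = \{0,1\}$, of Theorem~\ref{thm:indep} below.

\paragraph{Organization of this paper} Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:rank}, which the proof does not need, applies the same count to maps of smaller rank. Section~\ref{sec:questions} lists two questions.

\paragraph{Notation}
We write $[n] = \{1, \ldots, n\}$ and $\supp(w) = \{ i \mid w_i \neq 0\}$. Vector spaces are finite-dimensional, and empty products equal $1$. For $B \subseteq \F_p$ and a vector $v$, put $Bv = \{ bv \mid b \in B\}$. For $v \neq 0$ in a vector space $V$, a {\em $v$-line} is a coset of $\F_p v$, and $X/v$ is the image of a set $X \subseteq V$ in the quotient $V/\F_p v$. Thus $|X/v|$ is the number of $v$-lines that meet $X$.

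\section{The main result}
\label{sec:main}

The bound depends on $L$ only through the supports of its kernel vectors.

\begin{definition}
The support-kernel of a linear map $L : \F_p^n \to \F_p^m$ is
$$\supker(L) = \{ \supp(w) \mid w \in \ker(L),\ w \neq 0 \}.$$
\end{definition}

\begin{theorem}[Herdade, Kim and Kopparty~\cite{HKK}]
\label{thm:main}
Let $p$ be prime, let $n \geq 2$, and let $L : \F_p^n \to \F_p^m$ be linear of rank $m < n$. Take a minimal member $S$ of $\supker(L)$. Take $S' \subseteq [n] \setminus S$ maximal such that $S$ is the only member of $\supker(L)$ contained in $S \cup S'$.

Let $A_1, \ldots, A_n \subseteq \F_p$ be nonempty, and put $k_i = |A_i|$, $\kmax = \max_{i \in S} k_i$ and $\kmin = \min_{i \in S} k_i$. If $p \geq \kmax + \kmin - 1$, then $|L(A_1, \ldots, A_n)| \geq \lambda$, where
\begin{equation}
\label{eq:lambda}
\lambda = \left( \prod_{i \in S} k_i - \prod_{i \in S} (k_i - 1) \right) \cdot \prod_{i \in S'} k_i .
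\end{equation}
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

Lemma~\ref{lem:lines} measures the effect of adding one summand. Theorem~\ref{thm:vectors}, which is the main theorem phrased in terms of the columns of $L$, follows by iterating it.

\begin{lemma}
\label{lem:lines}
Let $V$ be a vector space over $\F_p$, let $0 \neq v \in V$, and let $B \subseteq \F_p$ be nonempty. If $X \subseteq V$ has at most $p + 1 - |B|$ points on each $v$-line, then
$$|X + Bv| \geq |X| + (|B|-1) \cdot |X/v|.$$
\end{lemma}

\begin{proof}
Let $\ell = x + \F_p v$ be a line meeting $X$, and write $X \cap \ell = x + Tv$ with $T \subseteq \F_p$. Then $(X + Bv) \cap \ell = x + (T+B)v$. By the Cauchy-Davenport theorem (Fact~\ref{fact:CD}), this set has at least $|X \cap \ell| + |B| - 1$ points. Now sum over the $|X/v|$ choices of $\ell$.
\end{proof}

\begin{theorem}
\label{thm:vectors}
Let $S \neq \emptyset$ and $S'$ be disjoint finite sets, and let $(v_i)_{i \in S \cup S'}$ be vectors in a vector space over $\F_p$. Assume:
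\begin{itemize}
\item[$(*)$] removing any one $v_i$ with $i \in S$ leaves a linearly independent family.
\end{itemize}
Let $A_i \subseteq \F_p$ have size $k_i \geq 1$ for $i \in S \cup S'$. Define $\kmax$, $\kmin$ and $\lambda$ as in Theorem~\ref{thm:main}, and suppose $p \geq \kmax + \kmin - 1$. Then
$$\Big| \sum_{i \in S \cup S'} A_i v_i \Big| \geq \lambda.$$
\end{theorem}

\subsection{Preliminaries: the Cauchy-Davenport theorem}

To keep the paper self-contained, we include the textbook proof by the Dyson transform (see~\cite[Section 5.1]{TV}).

\begin{fact}
\label{fact:CD}
If $T, B \subseteq \F_p$ are nonempty and $|T| + |B| - 1 \leq p$, then $|T+B| \geq |T| + |B| - 1$.
\end{fact}

\begin{proof}
We use induction on $|B|$, the case $|B|=1$ being clear. Let $b \neq b'$ lie in $B$. Since $T \neq \F_p$ and $b'-b$ generates $\F_p$, some $t \in T$ has $t + b' - b \notin T$. After translating $B$ by $t-b$, we therefore have $0 < |T \cap B| < |B|$. The sets $T \cup B$ and $T \cap B$ have total size $|T|+|B|$, and their sumset lies in $T+B$. Apply the induction hypothesis to them.
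\end{proof}

\subsection{Deleting and projecting}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
We use induction on $|S|$. Choose $j \in S$ with $k_j = \kmax$. With $i$ ranging over $S \cup S'$, put
$$X = \sum_{i \neq j} A_i v_i, \qquad P = \prod_{i \neq j} k_i, \qquad Q = \prod_{i \in S \setminus \{j\}} (k_i - 1) \cdot \prod_{i \in S'} k_i.$$
We must show that $|X + A_j v_j| \geq \lambda = k_j P - (k_j - 1) Q$. By $(*)$ we have $|X| = P$. If $S = \{j\}$, then $Q = P = \lambda$ and we are done.

Otherwise choose $h \in S \setminus \{j\}$ with $k_h = \kmin$. The family $(v_i)_{i \neq h}$ is independent. So $v_j \neq 0$, and points $\sum_{i \neq j} a_i v_i$ of $X$ with the same value of $a_h$ lie on distinct $v_j$-lines. Hence each $v_j$-line contains at most $k_h \leq p + 1 - k_j$ points of $X$, and Lemma~\ref{lem:lines} applies.

Next, $X/v_j = \sum_{i \neq j} A_i \bar v_i$, where $\bar v_i$ is the class of $v_i$ modulo $v_j$. If an independent family contains $v_j$, then its other members remain independent modulo $v_j$. So the $\bar v_i$ satisfy $(*)$ with $S \setminus \{j\}$ in place of $S$. The condition on $p$ persists, as $\kmin$ is unchanged and $\kmax$ does not increase. By induction $|X/v_j| \geq P - Q$, and the lemma gives
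\[ |X + A_j v_j| \geq P + (k_j - 1)(P - Q) = \lambda. \qedhere \]
\end{proof}

\subsection{Proving the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v_1, \ldots, v_n$ be the columns of $L$. Every nontrivial linear relation among $(v_i)_{i \in S \cup S'}$ has support $S$, so $(*)$ holds. The set $L(A_1, \ldots, A_n) = \sum_{i \in [n]} A_i v_i$ contains a translate of $\sum_{i \in S \cup S'} A_i v_i$, which has at least $\lambda$ points by Theorem~\ref{thm:vectors}.
\end{proof}

\section{Linear maps of smaller rank}
\label{sec:rank}

When $m < n-1$, Theorem~\ref{thm:main} ignores the columns outside $S \cup S'$. If $p$ is large enough, Lemma~\ref{lem:lines} lets us use all of them. Call $I \subseteq [n]$ {\em independent} if the columns $(v_i)_{i \in I}$ are linearly independent; this includes $I = \emptyset$.

\begin{theorem}
\label{thm:indep}
Let $L : \F_p^n \to \F_p^m$ be linear with $\dim \ker(L) \leq d$. Let $A_i \subseteq \F_p$ have sizes $1 \leq k_i \leq k$, and suppose $p \geq k^d + k - 1$. Then
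\begin{equation}
\label{eq:indep}
|L(A_1, \ldots, A_n)| \geq \sum_{I \text{ independent}} \ \prod_{i \in I} (k_i - 1).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n = 0$ both sides equal $1$. Let $X = \sum_{i < n} A_i v_i$. Deleting a column does not enlarge the kernel, so $|X|$ is at least the sum of the terms of~\eqref{eq:indep} with $n \notin I$. If $v_n = 0$, there are no other terms.

If $v_n \neq 0$, extend $\{n\}$ to a maximal independent set, which omits at most $d$ indices. Points $\sum_{i<n} a_i v_i$ of $X$ that agree in the omitted coefficients lie on distinct $v_n$-lines. So each $v_n$-line contains at most $k^d \leq p+1-k_n$ points of $X$. Passing to $\bar v_1, \ldots, \bar v_{n-1}$ modulo $v_n$ lowers both the rank and the number of columns by one, and so preserves the dimension of the kernel. Moreover, $(\bar v_i)_{i \in J}$ is independent exactly when $J \cup \{n\}$ is. By induction, $(k_n - 1)|X/v_n|$ is at least the sum of the terms with $n \in I$. Lemma~\ref{lem:lines} finishes the proof.
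\end{proof}

The subsets of $S \cup S'$ that do not contain $S$ are independent, and they contribute exactly $\lambda$ to~\eqref{eq:indep}. This explains the shape of~\eqref{eq:lambda}. The other terms can be substantial. For a $2 \times 4$ matrix with pairwise independent columns and sets of size $k$, the bound rises from $3k^2 - 3k + 1$ to $6k^2 - 8k + 3$, provided $p \geq k^2+k-1$.

The bound~\eqref{eq:indep} is attained when $L$ is the reduction of a totally unimodular integer matrix $M$ (one whose minors all lie in $\{0, \pm 1\}$). To see this we use a formula of Stanley~\cite{Stanley}. For $u_1, \ldots, u_n \in \Z^m$, the zonotope $\sum_i [0,1] u_i$ contains exactly $\sum_I g(I)$ integer points. Here $I$ runs over the index sets of linearly independent subfamilies, $g(I)$ is the gcd of the $|I| \times |I|$ minors of $(u_i)_{i \in I}$, and $g(\emptyset) = 1$. Let $u_i$ be $k_i - 1$ times the $i$th column of $M$. Since $M$ has the same independent sets over $\R$ and over $\F_p$, the count equals the right side of~\eqref{eq:indep}. For $A_i = \{0, \ldots, k_i - 1\}$, every point of $L(A_1, \ldots, A_n)$ is the reduction of one of these integer points, so equality holds.

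\section{Questions}
\label{sec:questions}

\begin{enumerate}
\item What is the sharp bound when $m = n-1$ and $p < 2k-1$? This was asked in~\cite{HKK}, and for the map $(x+z, y+z)$ it is conjectured in~\cite{KP} that intervals are extremal. In this range the hypothesis of Lemma~\ref{lem:lines} can fail.

\item Can the counting argument of Theorem~\ref{thm:indep} be adapted to primes $p$ that are only linear in $k$? The term $k^d$ enters solely through the bound on the number of points of $X$ on a line.
\end{enumerate}

\end{document}
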